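\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Products of spherical functions]{Unique factorisation of products of\\ spherical functions on compact\\ symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of non-constant zonal spherical functions on an irreducible symmetric space of compact type determines its factors. More generally, the Jacobi polynomials of Heckman and Opdam are multiplicatively independent for every irreducible root system, reduced or not, and every positive multiplicity function. Rajan's theorem on tensor products is the case of a reduced root system with all multiplicities equal to one.
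\end{abstract}

\maketitle

\section{Introduction}

Let $U/K$ be an irreducible Riemannian symmetric space of compact type. Our purpose is to establish the following theorem.

\begin{theorem}\label{sym}
Let $\varphi_1,\dots,\varphi_a$ and $\psi_1,\dots,\psi_b$ be non-constant zonal spherical functions on $U/K$. If
\[\varphi_1\cdots\varphi_a=\psi_1\cdots\psi_b,\]
then $a=b$ and the $\psi_j$ are a permutation of the $\varphi_i$.
\end{theorem}

\begin{corollary}\label{modulus}
Two zonal spherical functions on $U/K$ with the same absolute value are equal or complex conjugate.
\end{corollary}

When $U/K$ is a compact simple Lie group, the spherical functions are the normalised irreducible characters. The two statements are then Rajan's theorem \cite{R1} that a tensor product of irreducible representations determines its factors, and his corollary that $\operatorname{End}(V)$ determines $V$ up to duality.

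Spherical functions are the Jacobi polynomials $P_\lambda$ of a root system at special values of a multiplicity function $k$. Our main theorem allows all positive values.

\begin{theorem}\label{main}
Let $R$ be an irreducible root system, possibly non-reduced, and let $k$ be a positive multiplicity function on $R$. The Jacobi polynomials $P_\lambda$, with $\lambda$ a non-zero dominant weight, are multiplicatively independent.
\end{theorem}

Rajan's theorem was extended to symmetrizable Kac--Moody algebras by Venkatesh and Viswanath \cite{VV}. Irreducibility theorems for characters were proved by Dvornicich and Zannier \cite{DZ} and by Rajan \cite{R2}. The related problem of recovering a representation from its restriction to a subgroup is studied in \cite{NP,L}. These works start from the Weyl character formula, and no such formula is available for general $k$. For reduced $R$ and generic $k$, Theorem \ref{main} follows from \cite{R1} by specialising to $k=1$. That argument gives nothing at a prescribed value, such as the value $k=1/2$ belonging to $SU(n)/SO(n)$.

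From \cite{R1} we take the idea of expanding along one node of the Dynkin diagram and comparing the first two coefficients. We apply it to a common divisor of two polynomials $P_\lambda$ and $P_\mu$. The Schr\"odinger equation satisfied by $P_\lambda$ computes the first order displacement of a component of its zero set at infinity. This displacement is a rational function. Its constant term determines one more coordinate of $\lambda$, and its poles produce a common divisor further along the diagram, where the argument can be repeated. Nodes at which the potential vanishes need separate treatment, and for them we use \cite{DZ}. When $R$ is reduced and $k=1$ throughout, we quote \cite{R1}.

The results concern uniqueness only. We do not prove that the $P_\lambda$ are irreducible, we do not treat their $q$-analogues, and we obtain nothing on the harder question of which constituents occur in a product.

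Section 2 collects the facts that we need, and Section 3 disposes of rank one. Section 4 contains two lemmas on characters of $GL(N)$. The main theorem is proved in Section 5 and applied to symmetric spaces in Section 6.

\section{Preliminaries}

A reference for Jacobi polynomials is \cite[Part I, Chapters 1 and 2]{HS}.

\begin{enumerate}
\item Let $\alpha_1,\dots,\alpha_r$ be a base of $R$, let $W$ be the Weyl group, and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. The weight lattice $P$ consists of the $\lambda$ with $(\lambda,\alpha^\vee)\in\Z$ for all $\alpha\in R$. We write
\[\lambda_i=(\lambda,\alpha_i^\vee),\qquad x_i=e^{-\alpha_i}.\]
The system $BC_r$ has roots $\pm e_i,\ \pm2e_i,\ \pm e_i\pm e_j$. We call the simple root $e_r$ its \emph{end node} and the simple roots $e_i-e_{i+1}$ its \emph{middle nodes}. The coordinate of a weight at the end node is even.

\item Fix a $W$-invariant function $k:R\to(0,\infty)$, and set $k_{2\alpha}=0$ if $2\alpha\notin R$. Put
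\[\rho=\tfrac12\sum_{\alpha>0}k_\alpha\alpha,\qquad
g_\alpha=k_\alpha(k_\alpha+2k_{2\alpha}-1)(\alpha,\alpha).\]
Then $\rho_i=k_{\alpha_i}+2k_{2\alpha_i}>0$. We call the node $i$ \emph{free} if $\rho_i=1$, or equivalently if $g_{\alpha_i}=0$. If $\lambda$ is dominant and $\nu\ne\lambda$ lies in the convex hull of $W\lambda$, then
\begin{equation}\label{hull}
|\nu+\rho|<|\lambda+\rho|.
\end{equation}

\item For a set $J$ of nodes, let $R_J$ and $W_J$ be the corresponding subsystem and Weyl group. Let $\Delta e^\nu=(\nu,\nu)e^\nu$, and put
\[D_J=e^\rho\prod_{\alpha\in R_J^+}(1-e^{-\alpha})^{k_\alpha},\qquad
H_J=\Delta-\sum_{\alpha\in R_J^+}\frac{g_\alpha e^{-\alpha}}{(1-e^{-\alpha})^2},\]
both expanded as formal series in the $x_j$. Suppose that $\nu\in P$ and $\nu_j\ge0$ for $j\in J$. There is a unique polynomial $p^J_\nu$ in the $x_j$, $j\in J$, with constant term $1$, such that $P^J_\nu=e^\nu p^J_\nu$ is $W_J$-invariant and
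\begin{equation}\label{schr}
H_J(D_JP^J_\nu)=|\nu+\rho|^2D_JP^J_\nu .
\end{equation}
These are the Jacobi polynomials of $R_J$, and they form a basis of $\C[P]^{W_J}$. We omit $J$ when it is the set of all nodes. If $R_J$ is reduced and $k=1$ on it, they are the Weyl characters.

\item The polynomial $p^J_\nu$ depends only on the $\nu_j$ with $j\in J$, and it is the product of the polynomials of the connected components of $J$. For a polynomial $F$, let $F|_J$ be the result of setting $x_i=0$ for all $i\notin J$. The uniqueness in (3) gives $p_\lambda|_J=p_\lambda^J$. Hence a common divisor of $p_\lambda$ and $p_\mu$ restricts to a common divisor of $p^J_\lambda$ and $p^J_\mu$.

\item \emph{The Pieri rule.} Let $J=\{j_1,\dots,j_l\}$ be a chain with $R_J$ of type $A$, and let $\omega$ be the fundamental weight at $j_1$. Then
\[(1+x_{j_1}+\dots+x_{j_1}\cdots x_{j_l})\,p^J_\nu
=\sum_{b=0}^l c_b\,x_{j_1}\cdots x_{j_b}\,p^J_{\nu(b)},\]
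where $\nu(b)=\nu+\omega-\alpha_{j_1}-\dots-\alpha_{j_b}$. Here $c_0=1$, and for $b\ge1$ we have $c_b\ne0$ exactly when $\nu_{j_b}>0$. This is the rule for multiplying a Jack polynomial by the sum of the variables \cite[Theorem 6.1]{St}.
\end{enumerate}

We denote by $o(j,\zeta)$ the point with $x_j=\zeta$ and all other coordinates zero.

If Theorem \ref{main} fails, there are a non-empty finite set $\cS$ of non-zero dominant weights and non-zero integers $z_\lambda$ such that $\prod_{\lambda\in\cS}p_\lambda^{z_\lambda}=1$. Such a set has the following property.

\begin{itemize}
\item[$(*)$] For $\lambda\in\cS$, every irreducible factor of $p_\lambda$ divides $p_\mu$ for some $\mu\in\cS$ different from $\lambda$.
\end{itemize}

Except in the case covered by \cite{R1}, we shall show that $(*)$ is impossible.

\section{Rank one}

For a single node $i$, write $f_l=p^{\{i\}}_\lambda$, where $l=\lambda_i$. This polynomial has degree $l$. Put $x=e^{\sqrt{-1}\theta}$. If $2\alpha_i\notin R$, then $x^{-l/2}f_l(x)$ is a Gegenbauer polynomial of degree $l$ in $\cos(\theta/2)$. If $2\alpha_i\in R$, it is a classical Jacobi polynomial of degree $l/2$ in $\cos\theta$.

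Both families are orthogonal for a positive weight, so the following facts hold \cite[Sections 3.2 and 3.3]{Sz}. The roots of $f_l$ are simple and lie on the unit circle. Consecutive members of a family have no common root. For $l>0$, the root $\zeta_l$ of least positive argument is not a root of any $f_{l'}$ with $l'<l$. When $2\alpha_i\in R$ and $l\geq2$, the recurrence has the form
\begin{equation}\label{rec}
(1+x^2)f_l=f_{l+2}+b\,xf_l+c\,x^2f_{l-2},\qquad c\neq0 .
\end{equation}

\begin{proposition}\label{rankone}
Theorem \ref{main} holds in rank one.
\end{proposition}

\begin{proof}
Let $l$ be the largest degree occurring in $\cS$. The factor $x-\zeta_l$ violates $(*)$.
\end{proof}

\section{Characters of $GL(N)$}

Let $N\ge2$. For $n\in\Z^N$ put $A_n=\det(y_j^{n_i})$. Let $\delta=(N-1,\dots,1,0)$ and $x_i=y_{i+1}/y_i$. In this section divisibility is understood in the ring of Laurent polynomials.

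Suppose that $n_1>\dots>n_N$. We call the differences $n_i-n_{i+1}$ the \emph{gaps} of $n$, and write $d$ for their greatest common divisor. For type $A_{N-1}$ with $k=1$, the polynomial $p_\lambda$ is a monomial times $A_n/A_\delta$, where $n$ has gaps $\lambda_i+1$.

We single out a factor $Q_n$ of $A_n/A_\delta$. If the gaps are not all equal, $Q_n$ is $A_n/A_{d\delta}$, normalised to be a polynomial in the $x_i$ with constant term $1$. In this case
\begin{equation}\label{edge}
Q_n|_{\{i\}}=\frac{1-x_i^{n_i-n_{i+1}}}{1-x_i^d}.
\end{equation}
If all gaps are equal to $d\ge2$, we put $Q_n=x_{N-1}-\exp(2\pi\sqrt{-1}/d)$.

We use the following theorem of Dvornicich and Zannier \cite{DZ}; see also \cite{R2}. \emph{If $n_N=0$, $d=1$ and $n\ne\delta$, then $A_n/A_\delta$ is irreducible in $\C[y_1,\dots,y_N]$.} The next lemma is essentially contained in these references.

\begin{lemma}\label{irr}
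Suppose that the gaps of $n$ are not all equal. Then $Q_n$ is an irreducible factor of $A_n$ of multiplicity one. It divides $A_{n'}$, for $n'$ strictly decreasing, only if $n'$ has the same gaps as $n$.
\end{lemma}

\begin{proof}
Here $N\ge3$, and we may assume that $n_N=0$. The polynomial $Q_n$ is obtained from the irreducible polynomial $Q_{n/d}$ by replacing each $x_i$ by $x_i^d$. So it is squarefree, and its components are permuted transitively by the group of $N$-tuples $\theta$ of $d$-th roots of unity, acting on the $y_i$. This group is abelian, so the components have a common stabiliser. The stabiliser is invariant under the symmetric group.

Choose a gap $n_j-n_{j+1}>d$ and a root $\zeta$ of $Q_n|_{\{j\}}$. The root is simple, so exactly one component passes through $o(j,\zeta)$. Hence the stabiliser contains all $\theta$ with $\theta_j=\theta_{j+1}$. Since $N\geq 3$, these elements and their permutations generate the whole group. Thus $Q_n$ is irreducible.

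The remaining factors of $A_n$ have the form $y_i-\xi y_j$, and $Q_n$, being symmetric up to a monomial, is not of this form. So $Q_n$ has multiplicity one. For the same reason, $Q_n\mid A_{n'}$ forces $n'$ to have unequal gaps and $Q_n=Q_{n'}$. Formula \eqref{edge} recovers first $d$ and then all the gaps.
\end{proof}

\begin{lemma}\label{nonvan}
Let $s\in\{1,2\}$, or let $s=3$ and $N=2$. Suppose that the gaps of $n$ are not all equal to one and the same divisor of $s$. If $t_1,\dots,t_N$ are distinct complex numbers, then $Q_n$ does not divide
\[B=\sum_{i=1}^N t_iA_{n-se_i}.\]
\end{lemma}

\begin{proof}
Suppose that $Q_n\mid B$. We shall use the identity
\begin{equation}\label{power}
\sum_iA_{n-se_i}=A_n\sum_iy_i^{-s}.
\end{equation}
If $N=2$ and $\zeta^{n_1-n_2}=1$, then
\begin{equation}\label{two}
B(1,\zeta)=\zeta^{n_2}(1-\zeta^{-s})(t_1-t_2).
\end{equation}
This settles the case $N=2$. From now on $N\ge3$ and $s\le2$.

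\emph{Suppose that $d>s$.} Then $Q_n$ vanishes at a point $o(j,\zeta)$ with $\zeta$ a primitive root of unity of order $n_j-n_{j+1}>s$. We remove variables while keeping a common divisor of $A_n$ and $B$ that vanishes at this point.

If $j\ge2$, take the coefficients of $y_1^{n_1}$ in $A_n$ and $B$. No higher power of $y_1$ occurs. We obtain the same two expressions for $(n_2,\dots,n_N)$ and $(t_2,\dots,t_N)$, and the restriction of the common divisor to $x_1=0$ divides both.

If $j\le N-2$, first replace each $t_i$ by $t_i-t_N$, as \eqref{power} permits. All gaps exceed $s$, so no power of $y_N$ below $y_N^{n_N}$ now occurs. The coefficients of $y_N^{n_N}$ are the same two expressions for $(n_1,\dots,n_{N-1})$, and the restriction of the common divisor to $x_{N-1}=0$ divides both.

After these reductions we reach $N=2$ and contradict \eqref{two}.

\emph{Suppose that $d=1$.} As $B$ is alternating, it is divisible by $A_\delta$, and so by $A_n$. The quotient is symmetric and homogeneous of degree $-s$. Its degree in each variable is at most zero, so it is a polynomial in the $y_i^{-1}$. Consequently there are constants $b$ and $c$, with $c=0$ if $s=1$, such that
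\[\sum_i(t_i-b)A_{n-se_i}=c\sum_{i<j}A_{n-e_i-e_j}.\]
Choose $i$ with $n_i-n_{i+1}\ge2$. The non-zero alternant $A_{n-e_i-e_N}$ occurs once on the right. It has two exponents outside $\{n_1,\dots,n_N\}$, so it does not occur on the left. Hence $c=0$.

The non-zero $A_{n-se_i}$ are linearly independent and the $t_i$ are distinct. So $A_{n-se_N}$ is the only one that is non-zero. Thus $n_i-s\in\{n_1,\dots,n_N\}$ for every $i<N$. It follows that all gaps equal $s$, which was excluded.

\emph{Suppose that $d=s=2$.} Normalise $n_N=0$ and use the variables $y_i^2$. This reduces us to the case $d=s=1$.
\end{proof}

\section{Proof of the main theorem in the general case}

\subsection{Expansion along a node}\label{setting}
In this subsection and the next, the Dynkin diagram is a chain, numbered $1,\dots,r$ from either of its ends. Fix a node $m\geq2$, and put
\[J_1=\{1,\dots,m-1\},\qquad J_2=\{m+1,\dots,r\},\qquad J=J_1\cup J_2 .\]
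We assume that $\alpha_1,\dots,\alpha_{m-1}$ have equal length, and that $\alpha_m,\dots,\alpha_r$ have equal length. We consider a dominant weight $\lambda$ and a polynomial $Q$ in one of three situations.

\begin{itemize}
\item[(A)] $R$ is reduced, $|\alpha_{m-1}|\ge|\alpha_m|$, $\lambda_1>0$, and $\lambda_i=0$ for $1<i<m$. The polynomial $Q$ is the irreducible factor of $p_\lambda^{J_1}$ vanishing at $o(1,\zeta)$, for a root $\zeta$ of $f_{\lambda_1}$.
\item[(B)] $R=BC_r$, the node $1$ is the end node, $m=2$ and $\lambda_1>0$. Here $Q=x_1-\zeta$, for a root $\zeta$ of $f_{\lambda_1}$.
\item[(C)] $R_{J_1}$ has type $A$ and $k=1$ on it. Put $s=-(\alpha_m,\alpha_{m-1}^\vee)$, and let $n\in\Z^m$ have gaps $\lambda_i+1$, $i\in J_1$. We require that $n$ and $s$ satisfy the hypothesis of Lemma \ref{nonvan}, and take $Q=Q_n$.
\end{itemize}
In each situation $Q$ is an irreducible factor of $p^{J_1}_\lambda$ of multiplicity one.

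Let $u=\prod_{\alpha\in R^+\setminus R_J}(1-e^{-\alpha})^{k_\alpha}$. Define a polynomial $G_\lambda$ in the $x_j$, $j\in J$, by
\[u\,p_\lambda=p^J_\lambda+x_mG_\lambda+O(x_m^2).\]
Let $\Gamma$ be the set of roots in which $\alpha_m$ has coefficient one. The Laurent polynomial $e^\lambda x_mG_\lambda$ is $W_J$-invariant, and the terms of degree one in $x_m$ in \eqref{schr} give
\begin{equation}\label{first}
(H_J-|\lambda+\rho|^2)(D_Je^\lambda x_mG_\lambda)=\Big(\sum_{\gamma\in\Gamma}g_\gamma e^{-\gamma}\Big)D_JP^J_\lambda .
\end{equation}
The operator on the left multiplies $D_JP^J_{\lambda-\beta}$ by $-E(\beta)$, where
\[E(\beta)=|\lambda+\rho|^2-|\lambda+\rho-\beta|^2 .\]
We call $E(\beta)$ the \emph{level} of $P^J_{\lambda-\beta}$. For a root $\gamma$ we have
\[E(\gamma)=(\gamma,\gamma)\big((\lambda+\rho,\gamma^\vee)-1\big).\]
In particular, $E(\alpha_m)=(\alpha_m,\alpha_m)(\lambda_m+\rho_m-1)$. If $\gamma\in\Gamma$ involves a node $i\ne m$, then $(\lambda+\rho,\gamma^\vee)\ge\lambda_i+\rho_i+\rho_m$. Therefore
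\begin{equation}\label{pos}
E(\gamma)>0\quad\text{if $\gamma\in\Gamma$ involves a node $i\neq m$ with $\lambda_i>0$ or $\rho_i=1$.}
\end{equation}

We now expand the right side of \eqref{first}. The elements of $\Gamma$ are the roots $\gamma+\alpha_{m+1}+\dots+\alpha_b$, where $m\le b\le r$ and $\gamma\in\Gamma$ is supported on $\{1,\dots,m\}$. Each is $W_{J_2}$-conjugate to the corresponding $\gamma$. The roots $\gamma$ are as follows:
\begin{itemize}
\item[(A)] $\alpha_a+\dots+\alpha_m$, for $1\le a\le m$;
\item[(B)] $\alpha_2$, $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$;
\item[(C)] $\alpha_m+s(\alpha_a+\dots+\alpha_{m-1})$, for $1\le a\le m$, and when $s>1$ also certain short roots, for which $g_\gamma=0$.
\end{itemize}

Put $\sigma=1+x_{m+1}+\dots+x_{m+1}\cdots x_r$. The Pieri rule on $J_2$ gives
\[\sigma\,p^{J_2}_\lambda=\sum_b v_b,\]
where $b$ runs over $m$ and the nodes of $J_2$ with $\lambda_b>0$, and $v_b$ is the term containing the factor $x_{m+1}\cdots x_b$. Set $E_b=E(\alpha_m+\dots+\alpha_b)$. If $b>m$ is such a node, then $E_b>\max(0,E_m)$.

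On $J_1$ we use the Pieri rule in (A), the recurrence \eqref{rec} in (B), and \eqref{power} in (C). They give the following terms $u_a$, attached to roots $\gamma_a$.
\begin{itemize}
\item[(A)] $u_0=p^{J_1}_{\lambda-\gamma_0}$ and $u_1=c\,x_1\cdots x_{m-1}\,p^{J_1}_{\lambda-\gamma_1}$ with $c\neq0$. Here $\gamma_0=\alpha_m$ and $\gamma_1=\alpha_1+\dots+\alpha_m$. The first coordinate of $\lambda-\gamma_1$ is $\lambda_1-1$.
\item[(B)] $u_0=f_{\lambda_1+2}$ and $u_1=c\,x_1^2f_{\lambda_1-2}$ with $c\ne0$. Here $\gamma_0=\alpha_2$ and $\gamma_1=2\alpha_1+\alpha_2$. There is also a multiple of $x_1f_{\lambda_1}$, which is divisible by $Q$.
\item[(C)] $u_a=A_{n-se_a}/A_\delta$, for $1\le a\le m$, up to a common monomial. Here $\gamma_a=\alpha_m+s(\alpha_a+\dots+\alpha_{m-1})$.
\end{itemize}
In (A) and (B) we have
\begin{equation}\label{opp}
u_0\equiv-u_1\not\equiv0\pmod Q,
\end{equation}
because consecutive polynomials of rank one have no common root.

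Put $h_a=2(\lambda+\rho,\gamma_a-\alpha_m)$. These numbers are distinct and non-negative, and they depend only on the coordinates of $\lambda$ in $J_1$. Each $e^\lambda x_mu_av_b$ is a multiple of a Jacobi polynomial of $R_J$ of level $E_b+h_a$. In (C) this remains true when $n-se_a$ has to be reordered, since reordering preserves the norm.

\begin{lemma}\label{layer}
In situations {\rm(A)}, {\rm(B)} and {\rm(C)} the following hold.
\begin{enumerate}
\item If $m$ is not free, then
\[G_\lambda\equiv-g_{\alpha_m}\sum_{a,b}\frac{u_av_b}{E_b+h_a}\pmod Q.\]
\item Suppose that $g_\gamma=0$ for all $\gamma\in\Gamma$. Then $G_\lambda=0$ if $\lambda_m>0$, and $G_\lambda=-k_{\alpha_m}p^J_{\lambda-\alpha_m}$ if $\lambda_m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $e^\lambda x_mG_\lambda$ in the Jacobi polynomials of $R_J$. We claim that every constituent other than $P^J_{\lambda-\alpha_m}$ has positive level.

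By definition, $e^\lambda x_mG_\lambda$ is the part of $P_\lambda$ of degree one in $x_m$, minus $\big(\sum_{\gamma\in\Gamma} k_\gamma e^{-\gamma}\big)P^J_\lambda$. The constituents of the first summand have highest weights in the convex hull of $W\lambda$, so \eqref{hull} applies. Expand the second summand by the Pieri rule on $J_2$. On $J_1$ use the Pieri rule, \eqref{rec} or the Weyl formula, according to the situation. Each constituent other than $P^J_{\lambda-\alpha_m}$ then has level $E(\gamma)$ for a root $\gamma$ as in \eqref{pos}. This proves the claim.

If $m$ is not free, then also $E(\alpha_m)\ne0$, and (1) follows from \eqref{first}. In case (2) the node $m$ is free and the right side of \eqref{first} is zero. The only possible constituent is $P^J_{\lambda-\alpha_m}$, and it can occur only if $\lambda_m=0$. Its coefficient is then the coefficient of $x_m$ in $u$, which is $-k_{\alpha_m}$.
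\end{proof}

\begin{example}
In type $A_2$, let $p_\lambda=1+x_1+x_1x_2$ and $m=2$. Directly, $G_\lambda=x_1-k(1+x_1)^2$, which equals $-1$ at $x_1=-1$. At this point $u_0=-u_1=2/(k+1)$, and the two levels are $2(k-1)$ and $4k$. For $k\neq1$ the lemma gives
\[-2k(k-1)\cdot\frac2{k+1}\Big(\frac1{2(k-1)}-\frac1{4k}\Big)=-1 .\]
\end{example}

\subsection{Common divisors}\label{common}
We keep the preceding setting. Let $\mu$ be a dominant weight that agrees with $\lambda$ on $J_1$. Suppose that $p_\lambda$ and $p_\mu$ have a common divisor $F$ such that $Q$ divides $F|_{J_1}$. Let $L$ be the field of fractions of $\C[x_i:i\in J_1]/(Q)$.

\begin{lemma}\label{compare}
We have $G_\lambda/p^{J_2}_\lambda=G_\mu/p^{J_2}_\mu$ in $L(x_i:i\in J_2)$. If $G_\lambda=G_\mu=0$, the same equality holds for the coefficients of $x_m^2$ in $u\,p_\lambda$ and $u\,p_\mu$.
\end{lemma}

\begin{proof}
Write $u\,p_\lambda=FC$, with $F=\sum F_ix_m^i$ and $C=\sum C_ix_m^i$. Then $F_0C_0=p_\lambda^{J_1}p_\lambda^{J_2}$. So $F_0$ is a divisor of $p_\lambda^{J_1}$ times a divisor of $p_\lambda^{J_2}$. It follows that $Q$ divides $F_0$ exactly once and does not divide $C_0$. Modulo $Q$ we have $G_\lambda\equiv F_1C_0$, and hence
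\[\frac{G_\lambda}{p^{J_2}_\lambda}\equiv F_1\,\frac{p^{J_1}_\lambda/Q}{F_0/Q}.\]
The right side is the same for $\mu$. If $G_\lambda=0$, then $F_1\equiv0$, so the coefficient of $x_m^2$ is congruent to $F_2C_0$. The same argument then applies.
\end{proof}

\begin{proposition}\label{step}
If $m$ is not free, then $\lambda=\mu$.
\end{proposition}

\begin{proof}
We use induction on $r$. Put $E_*=(\alpha_m,\alpha_m)(\rho_m-1)\ne0$. Call a real number $E$ \emph{admissible} if $E=E_*$ or $E>\max(0,E_*)$. All the numbers $E_b$, for $\lambda$ and for $\mu$, are admissible. By \eqref{pos}, applied with the $m$-th coordinate replaced by zero, $E_*+h_a>0$ whenever $h_a\ne0$. For admissible $E$ define
\[w(E)=\sum_a\frac{u_a}{E+h_a}\in L .\]

The function $w$ is injective. To see this, let $E<E'$ be admissible. Then
\[w(E)-w(E')=(E'-E)\sum_at_au_a,\qquad t_a=\frac1{(E+h_a)(E'+h_a)}.\]
The $t_a$ with $h_a>0$ are positive and decrease strictly with $h_a$. The remaining one is either negative or larger than all of them. So the $t_a$ are distinct. The sum is non-zero in $L$, by \eqref{opp} in (A) and (B), and by Lemma \ref{nonvan} in (C).

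By Lemmas \ref{layer} and \ref{compare}, the rational function
\[T=\frac1{p^{J_2}_\lambda}\sum_bw(E_b)\,v_b\]
is unchanged when $\lambda$ is replaced by $\mu$. Its constant term is $w(E_m)$. Hence $\lambda_m=\mu_m$.

If both weights vanish on $J_2$, we are done. Otherwise let $j$ be the first node of $J_2$ at which one of them is non-zero. Expand $T$ as a power series in the variables other than $x_j$, and take the coefficient of $x_{m+1}\cdots x_{j-1}$. Only $v_m$ and $v_j$ contribute to it. Since $\sum_b v_b=\sigma p_\lambda^{J_2}$, the coefficient is
\begin{equation}\label{pole}
w(E_m)(1+x_j)+c\,\big(w(E_j)-w(E_m)\big)\,\frac{x_jf_{\lambda_j-1}(x_j)}{f_{\lambda_j}(x_j)},\qquad c\ne0,
\end{equation}
where the second term is absent if $\lambda_j=0$. By the injectivity of $w$, the finite poles of \eqref{pole} are exactly the $\lambda_j$ roots of $f_{\lambda_j}$. Therefore $\lambda_j=\mu_j>0$.

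Let $\xi$ be one of these roots, and let $F'$ be the greatest common divisor of $p^{J_2}_\lambda$ and $p^{J_2}_\mu$. Then $F'T$ is a polynomial over $L$. By \eqref{pole}, $T$ is not regular at $o(j,\xi)$, so $F'$ vanishes there. If $j=r$, the proof is complete. If $j<r$, restrict $F'$ to the chain $j,\dots,r$. This chain has type $A$ and no free node. We are then in situation (A), with $j$ and $j+1$ in the roles of $1$ and $m$, and the induction hypothesis applies.
\end{proof}

For one family of multiplicities we also need the coefficient of $x_m^2$.

\begin{lemma}\label{special}
Suppose that $R=BC_r$, that all nodes are free, and that $m=r$ is the end node. Suppose that we are in situation {\rm(C)}, and that the gaps of $n$ are neither all equal to $1$ nor all equal to $2$. Then $\lambda=\mu$.
\end{lemma}

\begin{proof}
Here $g_\alpha=0$ unless $\alpha=\pm2e_i$. Since $k_{e_i}+2k_{2e_i}=1$, we have $0<k_{2e_i}<1/2$, and so $g=g_{2e_i}$ is not zero.

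Lemma \ref{layer}(2) applies. The polynomial $Q_n$ does not divide $A_{n-e_r}$. For unequal gaps this is Lemma \ref{irr}. For equal gaps $d$ it holds because the last gap of $n-e_r$ is $d+1$. By Lemma \ref{compare}, $\lambda_r=0$ if and only if $\mu_r=0$.

We may thus assume that $\lambda_r,\mu_r\ge2$. Then $G_\lambda=G_\mu=0$. The weight $\lambda-2e_r$ lies in the convex hull of $W\lambda$, so by \eqref{hull} all constituents of the part of $u\,P_\lambda$ of degree two in $x_r$ have positive level. This part satisfies \eqref{first} with $g\sum_ie^{-2e_i}$ in place of the sum over $\Gamma$. Up to a monomial, the coefficient of $x_r^2$ in $u\,p_\lambda$ is therefore
\[-g\sum_{i=1}^r\frac{A_{n-2e_i}}{E(2e_i)\,A_\delta}.\]
The numbers $E(2e_i)=4(\lambda+\rho,e_i)-4$ are positive and distinct. Replacing $\lambda$ by $\mu$ adds $2(\mu_r-\lambda_r)$ to each of them. If $\lambda_r\ne\mu_r$, subtract the two expressions. Lemma \ref{compare} then contradicts Lemma \ref{nonvan} with $s=2$.
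\end{proof}

\subsection{Completion of the proof}
We return to an arbitrary irreducible $R$ and a set $\cS$ arising from a multiplicative relation. By Proposition \ref{rankone} we may assume that $r\ge2$. If $R$ is reduced and all nodes are free, the $P_\lambda$ are Weyl characters, and the theorem is \cite[Theorem 1]{R1}.

Call a node \emph{active} if some weight in $\cS$ has a non-zero coordinate there. Given an active node $j$, choose $\lambda\in\cS$ with $\lambda_j$ maximal, and an irreducible factor $F$ of $p_\lambda$ vanishing at $o(j,\zeta_{\lambda_j})$. By $(*)$, $F$ divides $p_\mu$ for some $\mu\in\cS$ different from $\lambda$. Then $\zeta_{\lambda_j}$ is a root of $f_{\mu_j}$, so $\mu_j=\lambda_j$. We say that $(\lambda,\mu,F)$ is \emph{chosen at} $j$. In each case below we reach a contradiction by proving that $\lambda=\mu$.

\medskip\noindent\emph{Case 1: $R$ is reduced and has no free node.}
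Suppose first that all active nodes have the same length. Choose $(\lambda,\mu,F)$ at any active node $j$. The chain from $j$ to any other active node has type $A$. Restrict to this chain and apply Proposition \ref{step} in situation (A), with $m=2$. This shows that $\lambda=\mu$.

Otherwise, choose $(\lambda,\mu,F)$ at the active long node $j$ nearest to the multiple bond. The preceding argument shows that $\lambda$ and $\mu$ agree at all long nodes. Both vanish at the long nodes between $j$ and the multiple bond. On the chain from $j$ through all the short nodes we are therefore in situation (A), with $m$ the first short node. Again $\lambda=\mu$.

\medskip\noindent\emph{Case 2: $R=BC_r$ and the middle nodes are not free.}
If the end node is not active, argue as in the first part of Case 1. If it is active, choose $(\lambda,\mu,F)$ there and apply Proposition \ref{step} in situation (B).

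\medskip\noindent\emph{Case 3: the remaining multiplicities.}
Either $R$ is reduced with two root lengths and exactly one length is free, or $R=BC_r$ and the middle nodes are free. Let $I$ be the set of free nodes in the first case and the set of middle nodes in the second. Then $R_I$ has type $A$ and $k=1$ on it. Number the diagram so that $I=\{1,\dots,m-1\}$. Put $s=2$ if $R=BC_r$ and all nodes are free, and put $s=-(\alpha_m,\alpha_{m-1}^\vee)$ otherwise. By the gaps of a weight $\lambda$ we mean the numbers $\lambda_i+1$, $i\in I$.

Suppose that some weight in $\cS$ has gaps that are not all equal to one and the same divisor of $s$. If there is a weight in $\cS$ with unequal gaps, take it as $\lambda$. If there is none, take $\lambda\in\cS$ whose common gap is as large as possible among those not dividing $s$. Let $Q=Q_n$ be the corresponding factor of $p^I_\lambda$. By Lemma \ref{irr}, or by the maximality of the gap, any $\mu\in\cS$ with $Q\mid p^I_\mu$ agrees with $\lambda$ on $I$.

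Let $F$ be an irreducible factor of $p_\lambda$ such that $Q$ divides $F|_I$. By $(*)$ it divides $p_\mu$ for some $\mu\ne\lambda$ in $\cS$. We are in situation (C), with $J_1=I$. Proposition \ref{step}, or Lemma \ref{special} if all nodes are free, gives $\lambda=\mu$. This is a contradiction.

Since $s\le3$, it follows that every weight in $\cS$ has its coordinates in $I$ all equal to $0$ or all equal to $s-1$. If no node outside $I$ is active, then $\cS$ has a single element, which contradicts $(*)$. So choose $(\lambda,\mu,F)$ at the least active node $j\ge m$. If $j<r$, the chain $j,\dots,r$ has type $A$ and no free node, and Proposition \ref{step} applies to it in situation (A). In all cases $\lambda$ and $\mu$ agree outside $I$. If $s=1$, this proves that $\lambda=\mu$.

Finally let $s>1$. Restrict to the chain $j,j-1,\dots,m-1$, and expand along its last node $m-1$. If $R$ is reduced, this node is short and we are in situation (A). If $R=BC_r$, all nodes are free and we are in situation (B). In both cases $g_\gamma=0$ for all $\gamma\in\Gamma$. By Lemma \ref{layer}(2) and \eqref{opp}, $Q$ divides $G_\lambda$ if and only if $\lambda_{m-1}>0$, and likewise for $\mu$. Lemma \ref{compare} shows that $\lambda_{m-1}$ and $\mu_{m-1}$ are both zero or both positive. So $\lambda$ and $\mu$ agree on $I$ as well.

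This completes the proof of Theorem \ref{main}. \qed

\section{Application to symmetric spaces}

\begin{proof}[Proof of Theorem \ref{sym}]
Zonal spherical functions pull back to zonal spherical functions on the universal cover, so we may assume that $U/K$ is simply connected. Its restricted root system $\Sigma$ is irreducible. Let $m_\alpha$ be the multiplicity of $\alpha\in\Sigma$, and put $R=2\Sigma$ and $k_{2\alpha}=m_\alpha/2$.

The zonal spherical functions are indexed by the dominant weights $\lambda$ of $R$, and their restrictions to a maximal flat torus are the functions $P_\lambda/P_\lambda(1)$; see \cite[Chapter V, Section 4]{He} and \cite[Part I, Chapter 5]{HS}. The constant function corresponds to $\lambda=0$.

The hypothesis thus says that two products of Jacobi polynomials with non-zero weights are proportional. Both have leading coefficient one, so they are equal, and Theorem \ref{main} applies.
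\end{proof}

The complex conjugate of a zonal spherical function is again one. Corollary \ref{modulus} follows on applying Theorem \ref{main}, in the same way, to the identity $\varphi\bar\varphi=\psi\bar\psi$. In the language of tensor products, the result takes the following form.

\begin{corollary}
Let $V_1,\dots,V_a$ and $W_1,\dots,W_b$ be non-trivial irreducible unitary representations of $U$, with $K$-fixed unit vectors $v_i\in V_i$ and $w_j\in W_j$. Let $V$ and $W$ be the subrepresentations of the two tensor products generated by $v=v_1\otimes\dots\otimes v_a$ and $w=w_1\otimes\dots\otimes w_b$. If there is a unitary isomorphism of representations $V\to W$ carrying $v$ to $w$, then $a=b$ and, after a permutation, $V_i\simeq W_i$ for all $i$.
\end{corollary}

\begin{proof}
The function $g\mapsto\langle gv,v\rangle$ is the product of the zonal spherical functions of the $V_i$. By hypothesis it equals the corresponding product for the $W_j$. A zonal spherical function determines its representation, so Theorem \ref{sym} gives the conclusion.
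\end{proof}

\end{document}
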